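\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{induction}{Induction hypothesis}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}
\newcommand{\z}{\boldsymbol z}
\newcommand{\w}{\boldsymbol w}
\newcommand{\eps}{\varepsilon}
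\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Anderson localization for anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We carry the multi-particle multiscale analysis over to particles with braid statistics, and prove Anderson localization and dynamical localization at large disorder for any finite number of interacting lattice anyons, Abelian or non-Abelian. Dynamical localization survives in the presence of infinitely many pinned non-Abelian anyons, provided their number in a square grows at most linearly with its side.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A fixed number of bosons, fermions or distinguishable particles with a short range interaction is localized by a strong random potential. This was shown by Chulaevsky and Suhov \cite{CS1} and by Aizenman and Warzel \cite{AW}, and Klein and Nguyen \cite{KN} obtained it from a bootstrap multiscale analysis. For anyons the question matters because stray anyons cause errors in topological quantum memories \cite{Ki}. Wootton and Pachos \cite{WP} and Stark, Pollet, Imamo\u glu and Renner \cite{SPIR} proposed to immobilize them by disorder. The latter authors adapted \cite{AW} to the toric code, but their theorem extends to finitely many defects only if the braiding phases are neglected; they studied these phases numerically. Bravyi and K\"onig \cite{BK} treated the Majorana chain, a free fermion system. For non-Abelian anyons even the answer is less clear. Zatloukal et al.\ \cite{ZLSPB} considered an anyon walking along a line of pinned anyons with random charges, and argued that entanglement with the fusion space destroys localization. To our knowledge, no localization theorem for several mobile anyons takes braiding into account.

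Here we prove such a theorem, for every number of anyons and every statistics. It also allows a line of pinned non-Abelian anyons. In that case the number of states available in a box grows exponentially with its side, and the estimates hold uniformly over all of them. Earlier results for particles with many additional degrees of freedom, such as \cite{MS,EK}, restrict the energy to a bounded interval above the ground state.

Throughout, $\{\omega_u\}_{u\in\Z^d}$ are independent identically distributed random variables with a bounded density $\rho$ of compact support, and $\lambda\ge1$.

\begin{definition}\label{defanyon}
Let $\cP$ be a set of centers of unit squares of $\Z^2$ (the pinned anyons). Fix a flat unitary bundle with separable fibers $F_{\x}$ over the space of $N$-point subsets $\x$ of $\R^2\setminus\cP$, that is, a unitary representation of its fundamental group. The \emph{$N$-anyon Anderson model} is the operator
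\begin{equation}\label{Hanyon}
H=-\sum_{\abs{u-v}_1=1}T_{uv}+\sum_{\{u,v\}}U(u-v)\,\cN_u\cN_v+\lambda\sum_u\omega_u\cN_u
\end{equation}
on $\bigoplus_{\x\subset\Z^2}F_{\x}$, where:
\begin{enumerate}[(i)]
\item $\cN_u$ is the number of mobile anyons at $u$.
\item If $v\in\x$ and $u\notin\x$, then $T_{uv}$ acts on $F_{\x}$ by parallel transport along the straight move of a particle from $v$ to $u$. Otherwise it vanishes on $F_{\x}$.
\item $U$ is real, even and finitely supported.
\end{enumerate}
For a square $\Lambda$ and a configuration $\x$, consider the loops at $\x$ made of such moves inside $\Lambda$. We let $\delta(L)$ be the largest dimension of the linear span of their holonomies, over all $\x$ and all squares of side at most $L$.
\end{definition}

Only a few features of \eqref{Hanyon} enter the proofs, so we work with a larger class of models. We fix $d,r,N\in\mathbb N$, $\kappa\ge1$ and $0<\beta\le1$, and adopt the following notation.
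\begin{enumerate}[(i)]
\item Distances in $\Z^d$ are measured in units of the range $r$, by $\norm{u-v}=\lceil\abs{u-v}_\infty/r\rceil$. We set $\Lambda_L(u)=\{v;\ \norm{v-u}\le L\}$. Length scales are positive integers.
\item An $n$-particle configuration $\x=\{x_1,\dots,x_n\}$ is a multiset in $\Z^d$, and $\x(\Omega)$ is the number of its points in $\Omega$. The symmetrized distance is the metric
\[
d_S(\x,\y)=\min_{\pi\in S_n}\max_i\norm{x_i-y_{\pi(i)}}.
\]
\item Boxes are the balls $B_L(\x)=\{\y;\ d_S(\x,\y)\le L\}$. For $n\le N$ we have $\abs{B_L(\x)}\le V_L:=(3rL)^{Nd}$.
\item Constants, and the meaning of ``large'', may depend on $d,r,N,\kappa,\beta,\rho$ and on any parameters $m,p,q$ being considered. They never depend on $\lambda$ or on the system.
\end{enumerate}

\begin{definition}\label{defsystem}
Let $1\le n\le N$. An \emph{$n$-particle system} consists of a separable Hilbert space $\cH$, commuting self-adjoint operators $\cN_u$, $u\in\Z^d$, with spectra in $\{0,1,2,\dots\}$ and $\sum_u\cN_u=n$, and self-adjoint operators $h_X$, indexed by the nonempty sets $X\subset\Z^d$ with $\diam X\le1$. Writing $\cN_X=\sum_{u\in X}\cN_u$, we require:
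\begin{enumerate}[(a)]
\item $h_X$ commutes with $\cN_X$ and with $\cN_u$ for $u\notin X$, and vanishes on $\ker\cN_X$.
\item $h_X$ and $h_Y$ commute if $X\cap Y=\emptyset$.
\item $\sum_{X\ni u}\norm{h_X}\le1$ for all $u$.
\item If $\cA(\Omega)$ is the unital algebra generated by $\cN_u$, $u\in\Omega$, and $h_X$, $X\subset\Omega$, then $\dim\cA(\Lambda_L(u))\le e^{\kappa L^\beta}$ for all $u$ and $L$.
\end{enumerate}
Its Hamiltonian is $H=K+\lambda\sum_u\omega_u\cN_u$, where $K=\sum_Xh_X$.
\end{definition}

We write $P_{\x}$ for the joint spectral projection of the $\cN_u$ that corresponds to $\x$, and $P_B=\sum_{\x\in B}P_{\x}$. These projections may have infinite rank. By (a) and (c) we have $\norm K\le n$, and $P_{\x}KP_{\y}=0$ if $d_S(\x,\y)>1$. We measure localization by
\[
Q(\x,\y)=\sup_{\abs f\le1}\norm{P_{\x}f(H)P_{\y}}\le1,
\]
the supremum being over Borel (equivalently, continuous) functions. Since this is an operator norm, it controls the evolution at all times and from every internal state. Our main result is the following.

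\begin{theorem}\label{main}
\begin{enumerate}[(i)]
\item Given $m\ge1$ and $q\ge2$, there are $R_0$ and $\lambda_0$ such that for all $\lambda\ge\lambda_0$, all $n$-particle systems with $n\le N$, all $\x$ and all $R\ge R_0$,
\begin{equation}\label{main1}
\P\bigl\{Q(\x,\y)\le e^{-m\,d_S(\x,\y)}\text{ whenever }d_S(\x,\y)\ge R\bigr\}\ge1-e^{-(\log R)^q}.
\end{equation}
\item If $\beta<1$, there are $\lambda_0$, $C$ and $c>0$ such that for all $\lambda\ge\lambda_0$, all $n$-particle systems with $n\le N$, and all $\x,\y$,
\begin{equation}\label{main2}
\E\,Q(\x,\y)\le Ce^{-c\,d_S(\x,\y)}.
\end{equation}
\end{enumerate}
\end{theorem}

Theorem~\ref{main} is proved in Section~\ref{secmsa}. The scheme is that of \cite{KN}: an induction on the number of particles, with partially interactive boxes controlled by the induction hypothesis and fully interactive boxes by independence. These two kinds of boxes were introduced in \cite{CS1}. Braiding is an interaction of infinite range, so separated groups of anyons do not decouple globally. The scheme needs them to decouple only inside a box, and this follows from (b).

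When $\beta=1$ a box of size $L$ has exponentially many eigenvalues, so its resolvent can only be bounded by $e^{CL}$. Paying this factor at every scale would exhaust the decay rate. A union bound over the eigenvalues of a subsystem, as used in \cite{KN}, is also too costly. We therefore make three changes.
\begin{itemize}
\item Regularity is a property of solutions (Definition~\ref{defreg}), so that resolvents are needed only near the few singular boxes.
\item Partially interactive boxes are estimated at all energies at once, in terms of $Q$ (Lemma~\ref{lemPI}).
\item We pass from solutions to $Q$ by a deterministic estimate that requires neither traces nor eigenfunction expansions (Lemma~\ref{lemspec}).
\end{itemize}
The requirement that the decay rate exceed the entropy per unit length is familiar from the avalanche picture of De Roeck and Huveneers \cite{DH}. The analysis of pairs of boxes is due to von Dreifus and Klein \cite{DK}. Decay in $d_S$, rather than in the Hausdorff distance of \cite{AW,KN}, excludes the transfer of an anyon between two occupied regions. To obtain it we use the idea of Chulaevsky \cite{C1,CS2} of shifting the potential on a set that carries different numbers of particles in the two boxes. Part (ii) rests on a second multiscale analysis, modeled on the rescaling inequality of \cite{AW}.

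\begin{corollary}\label{coranyon}
Consider the $N$-anyon Anderson model, and suppose $\delta(L)\le e^{C_0L^\beta}$ for all $L$, with $0<\beta\le1$. There is $\lambda_0=\lambda_0(N,U,\rho,C_0,\beta)$ such that for $\lambda\ge\lambda_0$:
\begin{enumerate}[(i)]
\item \emph{(Dynamical localization)} The estimate \eqref{main1} holds with $m=1$ and $q=2$, and for all $p,k\ge1$,
\[
\sup_{\x}\E\Bigl\{\sup_{t\in\R}\Bigl\lVert\sum_{\y}d_S(\x,\y)^pP_{\y}\,e^{-itH}P_{\x}\Bigr\rVert^k\Bigr\}<\infty .
\]
\item \emph{(Exponential dynamical localization)} If $\beta<1$, then \eqref{main2} holds.
\item \emph{(Anderson localization)} If the fibers are finite dimensional, then almost surely $H$ has an orthonormal basis of exponentially decaying eigenfunctions.
\end{enumerate}
\end{corollary}

\begin{remark}
For finite dimensional fibers $\delta(L)\le(\dim F_{\x})^2$, so all three conclusions hold. This includes Abelian anyons at every statistical angle, with $\lambda_0$ independent of the angle and of $\cP$. For Ising or Fibonacci anyons, or any other theory given by a unitary braided fusion category, the braiding operators of $k$ anyons lie in an algebra of dimension at most $C^k$. The hypothesis then holds if every square of side $L$ contains $O(L^\beta)$ pinned anyons. In particular, (i) holds for an infinite line of them. The toric code and a Kondo chain are treated in Section~\ref{secex}.

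We do not treat pair creation, a positive density of mobile anyons, or a positive planar density of pinned non-Abelian anyons.
\end{remark}

Corollary~\ref{coranyon} is proved in Section~\ref{secloc}.

\section{Tools for the multiscale analysis}

\subsection{Subsystems and finite volume operators}\label{secsub}

Two operations turn a system into another one with the same parameters.

\emph{Restriction.} Let $\Omega\subset\Z^d$, and let $\cH'$ be a closed subspace, invariant under $\cA(\Omega)$, on which $\cN_\Omega=n'\ge1$. Keeping the generators of $\cA(\Omega)$ and replacing the other $\cN_u$ and $h_X$ by zero gives an $n'$-particle system on $\cH'$.

\emph{Confinement to $\Omega$.} Compress each $h_X$ to $\ker\cN_{X\setminus\Omega}$, and then restrict all operators to the invariant subspace $\ker\cN_{\Omega^c}$. The Hamiltonian of the resulting $n$-particle system is the compression of $H$ to the configurations in $\Omega$.

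Given $\x$ and $L$, set $\Omega_L(\x)=\bigcup_i\Lambda_L(x_i)$. Link $x_i$ to $x_j$ if $\norm{x_i-x_j}\le2L+1$, and call the connected components \emph{clusters}. The \emph{region} of a cluster is the union of its cubes $\Lambda_L(x_i)$. Distinct regions are at distance at least $2$, so each $X\subset\Omega_L(\x)$ with $\diam X\le1$ lies in one region. Let $\cH_{\x,L}$ be the subspace on which $\cN_W=\x(W)$ for every region $W$. It contains $\Ran P_{B_L(\x)}$. Restriction to $\Omega_L(\x)$ and $\cH_{\x,L}$ gives a system with Hamiltonian $H_{\x,L}$ and resolvent $G_{\x,L}(E)$. We write $\cA_{\x,L}$ for the restriction of $\cA(\Omega_L(\x))$ to $\cH_{\x,L}$, and extend operators on $\cH_{\x,L}$ by zero.

The region of a cluster of $k$ points lies in a cube of radius $3kL$, and the algebras of different regions commute. Hence
\begin{equation}\label{dim}
\dim\cA_{\x,L}\le\dim\cA(\Omega_L(\x))\le D_L:=e^{3\kappa NL^\beta}.
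\end{equation}
In particular, $H_{\x,L}$ has at most $D_L$ distinct eigenvalues. In statements about spectra and norms we may regard it as a matrix of size at most $D_L$, by using the left regular representation of $\cA_{\x,L}$.

\subsection{Regular and resonant boxes}

\begin{definition}\label{defreg}
Let $E\in\R$, $m>0$, and $b=7\kappa N$.
\begin{enumerate}[(i)]
\item A vector $\psi\in\cH$ is a \emph{solution in $B_L(\x)$} if $P_{B_{L-1}(\x)}(H-E)\psi=0$.
\item $\x$ is \emph{$(m,L,E)$-regular} if $\norm{P_{\x}\psi}\le e^{-mL}\norm{P_{B_L(\x)}\psi}$ for all solutions $\psi$ in $B_L(\x)$. Otherwise $\x$ is \emph{$(m,L,E)$-singular}.
\item $\x$ is \emph{$(L,E)$-resonant} if $\dist(E,\sigma(H_{\x,L}))<e^{-bL}$.
\item $\x$ and $\y$ are \emph{$L$-distant} if $d_S(\x,\y)>6NL$.
\end{enumerate}
\end{definition}

Let $P=P_{B_L(\x)}$, $P^\circ=P_{B_{L-1}(\x)}$ and $T(E)=P^\circ(H-E)$. By (a) we have $HP^\circ=H_{\x,L}P^\circ$, so $T(E)=T(E)P\in\cA_{\x,L}$. If $T(E)^+\in\cA_{\x,L}$ is its Moore--Penrose inverse, then
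\begin{equation}\label{defF}
F(E)=P-T(E)^+T(E)
\end{equation}
is the orthogonal projection onto the solutions in $\Ran P$. Regularity means $\norm{P_{\x}F(E)}\le e^{-mL}$. This is a semialgebraic condition on $E$ and $\{\omega_u\}_{u\in\Omega_L(\x)}$, so the events and energy sets used below are Borel.

Let $S=\{\w;\ L-1\le d_S(\x,\w)\le L\}$. For a solution $\psi$ in $B_L(\x)$ we have $(H_{\x,L}-E)P^\circ\psi=[K,P^\circ]\psi$. The commutator has norm at most $n$ and equals $P_S[K,P^\circ]P_S$. Thus, for $E\notin\sigma(H_{\x,L})$,
\begin{equation}\label{gri}
\norm{P_{\x}\psi}\le n\,\norm{P_{\x}G_{\x,L}(E)P_S}\,\norm{P_S\psi}.
\end{equation}

\begin{lemma}\label{leminit}
Given $m>0$ there is $C_m$ such that, for $L$-distant $\x$ and $\x'$,
\[
\P\{\exists E:\ \x\text{ and }\x'\text{ are }(m,L,E)\text{-singular}\}\le C_mV_L^2\lambda^{-1}.
\]
\end{lemma}

\begin{proof}
Let $v(\y)=\sum_i\omega_{y_i}$ and $t=nV_1^{1/2}e^m$. Suppose $\abs{\lambda v(\y)-E}\ge t$ on $B_L(\x)$. The equation $(\lambda v(\y)-E)P_{\y}\psi=-P_{\y}K\psi$ then gives $\norm{P_{\y}\psi}\le e^{-m}\max_{\w\in B_1(\y)}\norm{P_{\w}\psi}$ for $\y\in B_{L-1}(\x)$. Iterating, we see that $\x$ is regular. So the event implies $\lambda\abs{v(\y)-v(\y')}<2t$ for some $\y\in B_L(\x)$ and $\y'\in B_L(\x')$. Since $\y\ne\y'$, some $\omega_u$ has a nonzero integer coefficient in $v(\y)-v(\y')$. Each pair therefore contributes at most $4t\norm\rho_\infty/\lambda$.
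\end{proof}

\subsection{Wegner estimates}

\begin{lemma}\label{lemweg}
Let $A=A_0+\lambda\sum_u\omega_uB_u$ be a finite sum with Hermitian $D\times D$ matrices $A_0,B_u$. Suppose that $\sum_{u\in W}B_u$ is a nonzero integer multiple of the identity for some finite set $W$. Then
\[
\P\{\dist(0,\sigma(A))\le\eps\}\le2\norm\rho_\infty\abs WD\,\eps/\lambda .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of $[-\eps,\eps]$. The hypothesis gives $\tr\chi(A)\le\sum_{u\in W}\abs{\tr B_u\chi(A)}$. Fix $u$ and all variables except $t=\omega_u$. By Rellich's theorem \cite[Chapter II, \S6]{Ka}, $A$ has eigenvalues $a_j(t)$ and orthonormal eigenvectors that are real analytic in $t$. Hence $\lambda\tr B_u\chi(A)=\sum_ja_j'(t)\chi(a_j(t))$. For all but finitely many $s$, the function $t\mapsto\det(A-s)$ is a nonzero polynomial of degree at most $D$, so at most $D$ pairs $(j,t)$ satisfy $a_j(t)=s$. A change of variables yields $\int\sum_j\abs{a_j'}\chi(a_j)\,dt\le2\eps D$. Now multiply by $\norm\rho_\infty/\lambda$ and sum over $u\in W$.
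\end{proof}

\begin{corollary}\label{corweg}
If $\x$ and $\x'$ are $L$-distant, then
\begin{equation}\label{weg2}
\P\{\dist(\sigma(H_{\x,L}),\sigma(H_{\x',L}))\le\eps\}\le4N\norm\rho_\infty V_LD_L^2\,\eps .
\end{equation}
In particular, for large $L$ the probability that both are $(L,E)$-resonant for some $E$ is at most $e^{-L/2}$.
\end{corollary}

\begin{proof}
Form the clusters of the $2n$ points of $\x$ and $\x'$ together. If each cluster had equally many points from $\x$ and from $\x'$, matching within clusters would give $d_S(\x,\x')\le(2n-1)(2L+1)\le6NL$. So some cluster has a region $W$ with $\x(W)\ne\x'(W)$, and $\abs W\le2NV_L$. The number of particles in $W$ equals $\x(W)$ on $\cH_{\x,L}$ and $\x'(W)$ on $\cH_{\x',L}$. Apply Lemma~\ref{lemweg} to $H_{\x,L}\otimes1-1\otimes H_{\x',L}$, viewed as a matrix of size at most $D_L^2$. For the last assertion take $\eps=2e^{-bL}$.
\end{proof}

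\subsection{Partially and fully interactive configurations}

We call $\x$ \emph{partially interactive at scale $L$} ($L$-PI) if it has more than one cluster, and \emph{fully interactive} ($L$-FI) otherwise. An $L$-FI configuration has diameter at most $(n-1)(2L+1)\le3NL$. If $\x,\y$ are $L$-FI and $\Omega_L(\x)$ meets $\Omega_L(\y)$, then $d_S(\x,\y)\le2(n-1)(2L+1)+2L\le6NL$. Therefore
\begin{equation}\label{indep}
\Omega_L(\x)\cap\Omega_L(\y)=\emptyset\quad\text{for $L$-distant $L$-FI configurations $\x,\y$.}
\end{equation}

Let $\x$ be $L$-PI. Divide its clusters into two nonempty families, with configurations $\x',\x''$. Restriction to $\Omega_L(\x')$ and to $\Omega_L(\x'')$ gives two systems on $\cH_{\x,L}$, each with fewer than $n$ particles. We mark their operators with one and two primes. All operators of one system commute with all operators of the other, and $H_{\x,L}=H'+H''$. Each $\w\in S$ splits accordingly into $\w',\w''$, with $P_{\w}=P'_{\w'}P''_{\w''}$ and
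\begin{equation}\label{split}
\max\{d_S(\x',\w'),\,d_S(\x'',\w'')\}\ge L-1 .
\end{equation}
We set $\Theta(\x,L)=\max_{\w\in S}\min\{Q'(\x',\w'),Q''(\x'',\w'')\}$, which does not depend on the energy.

\begin{lemma}\label{lemPI}
Let $\x$ be $L$-PI and $E\notin\sigma(H_{\x,L})$. Every solution $\psi$ in $B_L(\x)$ satisfies
\[
\norm{P_{\x}\psi}\le nV_LD_L\,\Theta(\x,L)\,\norm{G_{\x,L}(E)}\,\norm{P_S\psi}.
\]
\end{lemma}

\begin{proof}
Let $\Pi_\mu$ be the eigenprojections of $H''$; there are at most $D_L$ of them. Let $f_\mu(t)=(t+\mu-E)^{-1}$ if $\abs{t+\mu-E}\ge\norm{G_{\x,L}(E)}^{-1}$, and $f_\mu(t)=0$ otherwise. Then $G_{\x,L}(E)=\sum_\mu\Pi_\mu f_\mu(H')$, so
\[
P_{\x}G_{\x,L}(E)P_{\w}=\sum_\mu\bigl(P''_{\x''}\Pi_\mu P''_{\w''}\bigr)\bigl(P'_{\x'}f_\mu(H')P'_{\w'}\bigr).
\]
This has norm at most $D_L\norm{G_{\x,L}(E)}\,Q'(\x',\w')$. The same holds with the two systems interchanged. Sum over $\w\in S$ and use \eqref{gri}.
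\end{proof}

\subsection{From solutions to spectral projections}

\begin{lemma}\label{lemspec}
Let $I$ be a Borel set such that $\x$ is $(m,L,E)$-regular for every $E\in I$. Then
\[
\norm{P_{\x}\chi_I(H)}\le D_Le^{-mL}\norm{P_{B_L(\x)}\chi_I(H)}.
\]
\end{lemma}

\begin{proof}
By Auerbach's lemma \cite[Proposition~1.c.3]{LT}, the normed space $\cA_{\x,L}$ has a basis of unit vectors $A_i$ whose coordinate functionals have norm one. Expand
\[
P_{\x}F(E)=\sum_ic_i(E)A_i,\qquad P_{\x}T(E)^+=\sum_ig_i(E)A_i .
\]
The coefficients are Borel functions, and $\abs{c_i}\le e^{-mL}$ on $I$. Since $F(E)=F(E)P$, formula \eqref{defF} gives
\begin{equation}\label{cert}
P_{\x}=\sum_ic_i(E)A_iP+\sum_ig_i(E)A_iP^\circ H-\sum_iEg_i(E)A_iP^\circ .
\end{equation}
Suppose a finite sum $\sum_j\varphi_j(E)C_j$, with bounded operators $C_j$ and bounded Borel functions $\varphi_j$, vanishes on a Borel set $J$. Expanding the $C_j$ in a basis of their span shows that $\sum_jC_j\varphi_j(H)\chi_J(H)=0$. Apply this to \eqref{cert} on $J=\{E\in I;\ \abs E+\sum_i\abs{g_i(E)}\le M\}$. The last two sums cancel, and we are left with
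\[
P_{\x}\chi_J(H)=\sum_iA_iP\chi_I(H)\,(c_i\chi_J)(H).
\]
Take norms, use \eqref{dim}, and let $M\to\infty$.
\end{proof}

\section{The multiscale analyses}\label{secmsa}

We prove Theorem~\ref{main} by induction on the number of particles. Fix $n\le N$. We may use the following, which is empty when $n=1$; in that case there are no PI configurations.

\begin{induction}
Theorem~\ref{main} holds for all systems with fewer than $n$ particles.
\end{induction}

\subsection{The first multiscale analysis}

This analysis treats all energies simultaneously, and applies for every $\beta\le1$.

\begin{proposition}\label{prop1}
Let $m_*\ge2b+5$, $p\ge2$, and $\gamma=(3/2)^{1/p}$. For every sufficiently large $L_0$ there is $\lambda_0$ with the following property. Set $L_{k+1}=\lfloor L_k^\gamma\rfloor$. For $\lambda\ge\lambda_0$, $k\ge0$, and $L_k$-distant $\x,\x'$,
\begin{equation}\label{msa1}
\P\{\exists E:\ \x\text{ and }\x'\text{ are }(m_*,L_k,E)\text{-singular}\}\le e^{-(\log L_k)^p}.
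\end{equation}
\end{proposition}

The deterministic part of the proof is the next lemma. It makes no nonresonance assumption at the scale $L$.

\begin{lemma}\label{lemdet}
Let $\ell$ be large, $m\ge2b+5$, $R\ge100N\ell$ a multiple of $2\ell$, and $L\ge30R$. Suppose there is a set $Z$ of at most four configurations such that:
\begin{enumerate}[(i)]
\item Each $(m,\ell,E)$-singular configuration in $B_L(\x)$ is within distance $6N\ell$ of $Z$.
\item No distance between two elements of $Z$ lies in $[R/8,3R]$.
\item No configuration in $B_L(\x)$ is $(R,E)$-resonant.
\end{enumerate}
Then $\x$ is $(m',L,E)$-regular, with $m'=(m-\ell^{-1/2})(1-26R/L)$.
\end{lemma}

\begin{proof}
Let $\psi$ be a solution in $B_L(\x)$. Put $a(\y)=\norm{P_{\y}\psi}$, $M_t(\y)=\max_{B_t(\y)}a$, and $\widetilde m=m-\ell^{-1/2}\ge2b+4$. Regular and singular refer to $(m,\ell,E)$. If $\y$ is regular and $d_S(\x,\y)\le L-\ell$, then
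\begin{equation}\label{stepreg}
a(\y)\le e^{-m\ell}V_\ell^{1/2}M_\ell(\y)\le e^{-\widetilde m\ell}M_\ell(\y).
\end{equation}

Now let $\y$ be singular, with $d_S(\x,\y)\le L-2R$. By (i) and (ii), the distance from $\y$ to any singular configuration in $B_L(\x)$ is either less than $R/8+12N\ell<R/4$, or greater than $3R-12N\ell>2R$. By (iii) and \eqref{gri},
\[
a(\y)\le nV_R^{1/2}e^{bR}a(\w)\le e^{(b+1)R}a(\w)
\]
for some $\w$ with $d_S(\y,\w)\in\{R-1,R\}$. All configurations in $B_{R/2}(\w)$ are regular, so we can apply \eqref{stepreg} $R/(2\ell)$ times, starting at $\w$. We get
\begin{equation}\label{stepsing}
a(\y)\le e^{(b+1)R-\widetilde mR/2}M_{2R}(\y)\le e^{-R}M_{2R}(\y).
\end{equation}

We may assume $a(\x)>0$. Let $\y_0=\x$. As long as $t_j:=d_S(\x,\y_j)\le L-2R$, let $\y_{j+1}$ attain the maximum on the right of \eqref{stepreg} or \eqref{stepsing}, according as $\y_j$ is regular or singular. Since $a(\y_j)$ strictly increases, the sequence stops, at a point of $B_L(\x)$ with $t_j>L-2R$. The intervals with endpoints $t_j,t_{j+1}$ therefore cover $[0,L-2R]$. For singular $\y_j$ the interval lies within $3R$ of one of the numbers $d_S(\x,\z)$, $\z\in Z$, so these intervals cover a set of length at most $24R$. The other intervals have length at most $\ell$. Hence \eqref{stepreg} was used at least $(L-26R)/\ell$ times, and $a(\x)\le e^{-\widetilde m(L-26R)}M_L(\x)$.
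\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Let $m_0=m_*+1$ and
\[
m_{k+1}=(m_k-L_k^{-1/2})\bigl(1-26(100N)^7L_k/L_{k+1}\bigr).
\]
For large $L_0$ we have $m_*\le m_k\le m_0$ for all $k$. We prove \eqref{msa1} with $m_k$ in place of $m_*$. For $k=0$ it follows from Lemma~\ref{leminit}, once $\lambda$ is large depending on $L_0$.

Assume it for $k$, and write $\ell=L_k$, $L=L_{k+1}$. Let $\x,\x'$ be $L$-distant, $Y=B_L(\x)\cup B_L(\x')$, and $R_i=(100N)^i\ell$. Singular will mean $(m_k,\ell,E)$-singular. We exclude three events.

\emph{The event $\mathcal B_1$:} for some $E$, the set $Y$ contains four pairwise $\ell$-distant singular $\ell$-FI configurations. Group them into two pairs. By \eqref{indep}, the events that each pair is singular at some common energy are independent. Thus
\[
\P(\mathcal B_1)\le\abs Y^4e^{-2(\log\ell)^p}\le\abs Y^4e^{-\frac43(\log L)^p}.
\]

\emph{The event $\mathcal B_2$:} some $\ell$-PI configuration $\y\in Y$ has
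\[
\Theta(\y,\ell)>e^{-(m_0+10\kappa N+1)(\ell-1)}.
\]
We use \eqref{split} and the induction hypothesis \eqref{main1}, with $m=m_0+10\kappa N+1$ and $q=p+1$. For large $L_0$ and $\lambda$ they give $\P(\mathcal B_2)\le2\abs Ye^{-(\log(\ell-1))^{p+1}}$.

\emph{The event $\mathcal B_3$:} for some $E$ and some $0\le i\le7$, the set $Y$ contains two $R_i$-distant $(R_i,E)$-resonant configurations. By Corollary~\ref{corweg}, $\P(\mathcal B_3)\le8\abs Y^2e^{-\ell/2}$.

Since $\abs Y\le2V_L$, the three probabilities add up to at most $e^{-(\log L)^p}$ if $L_0$ is large. Suppose none of the events occurs, and fix $E$.

By Lemma~\ref{lemPI} and the exclusion of $\mathcal B_2$, an $\ell$-PI configuration in $Y$ that is not $(\ell,E)$-resonant is $(m_0,\ell,E)$-regular. Since $\mathcal B_3$ is excluded, the singular $\ell$-PI configurations in $Y$ are all within $6N\ell$ of any one of them. Since $\mathcal B_1$ is excluded, the singular $\ell$-FI configurations in $Y$ are within $6N\ell$ of a set of at most three configurations. So there is a single set $Z$ that satisfies Lemma~\ref{lemdet}(i) for both boxes.

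There are at most six distances between distinct elements of $Z$, and the seven intervals $[R_i/8,3R_i]$, $1\le i\le7$, are disjoint. Hence (ii) holds for some $R=R_i$. Every configuration in $B_L(\x)$ is $R$-distant from every configuration in $B_L(\x')$. As $\mathcal B_3$ is excluded, one of the two boxes satisfies (iii). By Lemma~\ref{lemdet}, its center is $(m_{k+1},L,E)$-regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i) for $n$ particles]
Apply Proposition~\ref{prop1} with $p=q+1$ and $m_*=\max\{2b+5,\,4m+3\kappa N+1\}$, and set $R_0=L_1$. Given $R\ge R_0$, let $L_{k_0+1}\le R<L_{k_0+2}$. Consider the event that for all $k\ge k_0$ and all $E$, no two $L_k$-distant configurations in $B_{2L_{k+2}}(\x)$ are $(m_*,L_k,E)$-singular. Since $\log R\le\gamma^2\log L_{k_0}$, for large $L_0$ its complement has probability at most
\[
\sum_{k\ge k_0}V_{2L_{k+2}}^2\,e^{-(\log L_k)^{q+1}}\le e^{-(\log R)^q}.
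\]

Suppose the event occurs and $s=d_S(\x,\y)\ge R$. Choose $k\ge k_0$ with $L_{k+1}\le s<L_{k+2}$, and set $\ell=L_k$. Let $I$ be the set of $E$ for which all configurations within $s/3$ of $\x$ are $(m_*,\ell,E)$-regular. Since $s/3>6N\ell$, for $E\notin I$ all configurations within $s/3$ of $\y$ are regular. For $\z$ within $s/3$ of $\x$, Lemma~\ref{lemspec} gives
\[
\norm{P_{\z}\chi_I(H)}\le D_\ell V_\ell^{1/2}e^{-m_*\ell}\max_{\w\in B_\ell(\z)}\norm{P_{\w}\chi_I(H)}\le e^{-4m\ell}\max_{\w\in B_\ell(\z)}\norm{P_{\w}\chi_I(H)}.
\]
We iterate this $\lfloor s/(3\ell)\rfloor$ times from $\x$, and argue in the same way at $\y$ with $I^c$. Then
\begin{equation}\label{Qsplit}
Q(\x,\y)\le\norm{P_{\x}\chi_I(H)}+\norm{P_{\y}\chi_{I^c}(H)},
\end{equation}
and the right side is at most $2e^{-4m(s/3-\ell)}\le e^{-ms}$.
\end{proof}

\subsection{The second multiscale analysis}

Now let $\beta<1$. We write $\Phi_L$ for factors $Ce^{CL^\beta}$, where $C$ may change from line to line. Below, $\lambda$ is at least the threshold in the induction hypothesis \eqref{main2}.

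\begin{proposition}\label{prop2}
There are $c>0$ and $\lambda_0$ such that for $\lambda\ge\lambda_0$, all large $L$, and all $\x$ and $E$,
\begin{equation}\label{msa2}
\E\,\norm{P_{\x}G_{\x,L}(E)P_S}^{1/12}\le e^{-cL}.
\end{equation}
\end{proposition}

A system is \emph{of size $L$} if $\cN_u=0$ outside a union of $N$ cubes of radius $L$. As in \eqref{dim}, its Hamiltonian then lies in an algebra of dimension at most $D_{L+1}$. The bounds (i) and (ii) below are versions of the a priori bounds of \cite{AW}.

\begin{lemma}\label{lemmom}
There is $c_1>0$ such that the following holds for every $n$-particle system of size $L$ and every $E$, with $G=(H-E)^{-1}$.
\begin{enumerate}[(i)]
\item $\E\norm G^{1/2}\le\Phi_L\lambda^{-1/2}$.
\item If $u\in\w$ and $v\in\z$, the average of $\norm{P_{\w}GP_{\z}}^{1/2}$ over $\omega_u$ and $\omega_v$ is almost surely at most $\Phi_L$.
\item If $\diam\x\ge L/20$ and $d_S(\x,\y)\ge L/20$, then $\E\norm{P_{\x}GP_{\y}}^{1/6}\le\Phi_Le^{-c_1L}$.
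\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma~\ref{lemweg}, with $W$ the union of the cubes, gives $\P\{\norm G\ge s\}\le\Phi_L/(\lambda s)$.

(ii) If $u\ne v$, write $\omega_u=t+\tau$ and $\omega_v=t-\tau$, and let $B=\cN_u+\cN_v$. If $u=v$, let $t=\omega_u$ and $B=\cN_u$. With the other variables fixed, $H-E=A+\lambda tB$. The operator $\Gamma(t)=B^{1/2}GB^{1/2}$ satisfies $\norm{P_{\w}GP_{\z}}\le\norm{\Gamma(t)}$. If $G$ exists at $t_0$, the resolvent identity gives
\[
\Gamma(t)\bigl(1+\lambda(t-t_0)\Gamma(t_0)\bigr)=\Gamma(t_0).
\]
So the nonzero eigenvalues of $\Gamma(t)$ are $(\lambda(t-t_0)+1/g)^{-1}$, where $g$ runs over the at most $D_{L+1}$ nonzero eigenvalues of $\Gamma(t_0)$. Hence $\{t;\ \norm{\Gamma(t)}>s\}$ has Lebesgue measure at most $2D_{L+1}/s$. The claim follows because $\rho$ is bounded and compactly supported.

(iii) By (i) we may assume $L$ is large. Let $\ell=\lfloor L/(80N)\rfloor$. Then $\x$ is $\ell$-PI, and every vector in $\Ran GP_{\y}$ is a solution in $B_\ell(\x)$. Lemma~\ref{lemPI} gives
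\[
\norm{P_{\x}GP_{\y}}\le\Phi_L\,\Theta(\x,\ell)\,\norm{G_{\x,\ell}(E)}\,\norm G .
\]
By \eqref{split} and the induction hypothesis \eqref{main2}, $\E\,\Theta(\x,\ell)\le CV_\ell e^{-c\ell}$. Apply H\"older's inequality with three equal exponents, and use (i) for the two resolvents.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop2}]
Let $L_{k+1}=2L_k+2$, with $L_0$ large. Define
\[
\eta_k=\sup\E\norm{P_{\x}(H-E)^{-1}P_{\y}}^{1/6}.
\]
The supremum is over all $E$ and $u$, all $n$-particle systems with $\cN_w=0$ for $w\notin\Lambda_{L_k}(u)$, all $\x\ni u$ with $\diam\x\le L_k/2$, and all $\y$ that contain a site $v$ with $\norm{u-v}=L_k$. We claim that
\begin{equation}\label{rescale}
\eta_{k+1}\le\Phi_{L_{k+1}}\bigl(\eta_k^2+e^{-2c_1L_k}\bigr).
\end{equation}

Write $\ell=L_k$, and take $\x,\y,u,v$ as in the definition of $\eta_{k+1}$. Then $d_S(\x,\y)\ge\ell+1$. If $\x$ or $\y$ has diameter greater than $\ell/2$, we use Lemma~\ref{lemmom}(iii), taking adjoints in the second case. Otherwise $\x\subset\Lambda_\ell(u)$ and $\y\subset\Lambda_\ell(v)$. Let $G_1,G_2$ be the resolvents of the system confined to these two cubes. Since $\Lambda_{\ell+1}(u)\cap\Lambda_\ell(v)=\emptyset$, two applications of the resolvent identity give
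\[
P_{\x}GP_{\y}=\sum P_{\x}G_1P_{\w}KP_{\w'}GP_{\z'}KP_{\z}G_2P_{\y}.
\]
The sum is over $\w\subset\Lambda_\ell(u)$ and $\w'\not\subset\Lambda_\ell(u)$ with $d_S(\w,\w')=1$, and over the analogous pairs $\z,\z'$ for $\Lambda_\ell(v)$. It has polynomially many terms in $\ell$. The configuration $\w$ contains a site at distance $\ell$ from $u$. The configuration $\w'$ contains a site at distance $\ell+1$ from $u$, and this site lies in neither cube. The same is true of $\z,\z'$ and $v$. As in \cite{ASFH}, we first average over the two outside sites, on which $G_1$ and $G_2$ do not depend, using Lemma~\ref{lemmom}(ii). Since $G_1$ and $G_2$ are independent, each term contributes at most $\Phi_{L_{k+1}}\eta_k^2$. This proves \eqref{rescale}.

The numbers $\theta_k=\eta_k+e^{-c_1L_k}$ thus satisfy $\theta_{k+1}\le\Phi_{L_{k+1}}\theta_k^2$. Since $L_k\le2^k(L_0+2)$ and $\beta<1$,
\[
2^{-k}\log\theta_k\le\log\theta_0+\sum_{j\ge1}2^{-j}\log\Phi_{L_j}\le\log\theta_0+C'L_0^\beta .
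\]
Fix $L_0$ with $2e^{-c_1L_0}\le e^{-C'L_0^\beta-1}$. By Lemma~\ref{lemmom}(i), $\eta_0\le e^{-c_1L_0}$ for large $\lambda$. Then $\eta_k\le e^{-2^k}\le e^{-c_2L_k}$ for all $k$, with $c_2=1/(L_0+2)$.

Given a large $L$, let $k$ be maximal with $L_k\le L/4$, so that $L_k\ge L/10$. The operator $H_{\x,L}$ is the Hamiltonian of a system of size $L$. Let $\w\in S$. If $\diam\x>L_k/2$, Lemma~\ref{lemmom}(iii) applies to $P_{\x}G_{\x,L}(E)P_{\w}$. Otherwise pick $u\in\x$, so that $\x\subset\Lambda_{L_k}(u)$ and $\w\not\subset\Lambda_{L_k}(u)$. One resolvent identity for this cube, the Cauchy--Schwarz inequality and Lemma~\ref{lemmom}(i) give
\[
\E\norm{P_{\x}G_{\x,L}(E)P_{\w}}^{1/12}\le\Phi_L\eta_k^{1/2}.
\]
Summing over $\w$ yields \eqref{msa2}, since $\beta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii) for $n$ particles]
We pass from a fixed energy to all energies by a Chebyshev argument, as in \cite{ETV,C2}. Let $c$ be as in \eqref{msa2}, and $\eps=\min\{c/10,1\}$. Let $\x,\y$ be $L$-distant, with $L$ large. We claim that, outside an event of probability at most $Ce^{-c'L}$, for each $E\in\sigma(H)$ one of $\x,\y$ is $(\eps/2,L,E)$-regular.

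If $\lambda>e^{cL/4}$, this follows from Lemma~\ref{leminit}. Otherwise, let $J$ be a nonrandom interval of length at most $C\lambda$ that contains the $1$-neighborhood of $\sigma(H)$. Put $g(E)=\norm{P_{\x}G_{\x,L}(E)P_S}$. By \eqref{msa2} and Markov's inequality, outside an event of probability at most $Ce^{-cL/4}$ we have
\begin{equation}\label{cheb}
\int_Jg(E)^{1/12}\,dE\le e^{-cL/2}.
\end{equation}
Let $E\in\sigma(H)$ satisfy $\dist(E,\sigma(H_{\x,L}))\ge e^{-\eps L}$. If $g(E)\ge e^{-\eps L}$, the resolvent identity gives $g(E')\ge\frac12e^{-\eps L}$ for $\abs{E'-E}\le\frac14e^{-3\eps L}$. The integral in \eqref{cheb} is then at least $\frac14e^{-4\eps L}$, a contradiction. So $g(E)<e^{-\eps L}$, and $\x$ is $(\eps/2,L,E)$-regular by \eqref{gri}. The same argument applies to $\y$. If both are singular at some $E\in\sigma(H)$, then $\sigma(H_{\x,L})$ and $\sigma(H_{\y,L})$ are within $2e^{-\eps L}$ of each other. By \eqref{weg2} this has probability at most $\Phi_Le^{-\eps L}$, and the claim is proved.

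Outside the exceptional event, apply Lemma~\ref{lemspec} at $\x$ on the set $I$ of energies at which $\x$ is regular, and at $\y$ on $\sigma(H)\setminus I$. By \eqref{Qsplit}, $Q(\x,\y)\le2D_Le^{-\eps L/2}$. Since $Q\le1$ always, we get $\E\,Q(\x,\y)\le Ce^{-c''L}$. Choosing $L=\lfloor(d_S(\x,\y)-1)/(6N)\rfloor$ gives \eqref{main2} for large distances, and enlarging $C$ covers the rest.
\end{proof}

This completes the induction and the proof of Theorem~\ref{main}.

\section{Localization for anyons}\label{secloc}

\subsection{The $N$-anyon Anderson model}

\begin{proof}[Proof of Corollary~\ref{coranyon}]
Take $d=2$, and let $r\ge1$ be at least the range of $U$. Let $h_{\{u,v\}}$ collect the hopping and interaction terms of the pair $\{u,v\}$. Property (a) of Definition~\ref{defsystem} is clear. Property (c) holds after dividing $H$ by a constant that depends on $U$, which only rescales $\lambda$. Two moves along disjoint edges span a square in the configuration space. By flatness the corresponding operators $T_{uv}$ commute, which gives (b).

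To verify (d), fix a square $\Lambda=\Lambda_L(u)$ and $0\le j\le N$. The subspace on which $\cN_\Lambda=j$ is a direct sum of $\cA(\Lambda)$-invariant subspaces $\cH_{\y}$, labeled by the configuration $\y$ outside $\Lambda$. Since $\Z^2\setminus\Lambda$ is connected, any two labels are joined by moves outside $\Lambda$. These moves commute with $\cA(\Lambda)$, so the representations of $\cA(\Lambda)$ on the spaces $\cH_{\y}$ are unitarily equivalent.

Fix $\y$ and a configuration $\x_0$ with outside part $\y$. Join $\x_0$ to each other such configuration by a path of moves in $\Lambda$, and use these paths to identify the fibers. Then each block $P_{\x}AP_{\x'}$ of an element $A\in\cA(\Lambda)$ lies in the span of the holonomies of loops at $\x_0$ made of moves in $\Lambda$. Therefore
\[
\dim\cA(\Lambda)\le\sum_{j=0}^N\abs\Lambda^{2j}\,\delta(2rL+1)\le e^{\kappa L^\beta}
\]
for some $\kappa=\kappa(N,r,C_0,\beta)$. Theorem~\ref{main} now gives (ii) and the first assertion of (i).

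Let $R_{\x}$ be the least integer $R\ge R_0$ for which the event in \eqref{main1} occurs, with $m=1$ and $q=2$. Its moments are finite, uniformly in $\x$. Since $Q$ is symmetric, for $\abs f\le1$ we have
\[
\Bigl\lVert\sum_{\y}d_S(\x,\y)^pP_{\y}f(H)P_{\x}\Bigr\rVert\le R_{\x}^p+\sum_{\y}d_S(\x,\y)^pe^{-d_S(\x,\y)}.
\]
This completes the proof of (i).

Suppose the fibers are finite dimensional. Almost surely all $R_{\x}$ are finite. The last bound then shows that the orbit under $e^{-itH}$ of each vector in $\Ran P_{\x}$ is precompact, so $H$ has pure point spectrum. Each eigenspace is spanned by the vectors $\chi_{\{E\}}(H)P_{\x}\varphi$, and these decay exponentially by \eqref{main1}. The Gram--Schmidt procedure gives (iii).
\end{proof}

\subsection{The toric code and the Kondo chain}\label{secex}

Draw the stars and plaquettes of the planar toric code \cite{Ki} as the two checkerboard sublattices of $\Z^2$. Let $S_u$ be the stabilizer at $u$, and $\cN_u=(1-S_u)/2$. Each unit square $X$ carries one qubit. For each diagonal $\{u,v\}$ of $X$, one Pauli operator $\sigma_{uv}$ of this qubit anticommutes with $S_u$ and $S_v$ and commutes with all other stabilizers. On the space of states with $N$ defects, set
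\[
h_X=\sum_{\{u,v\}}t_{uv}\,\sigma_{uv}\,\chi_{\{1\}}(\cN_u+\cN_v),\qquad\abs{t_{uv}}\le\tfrac18,
\]
where the sum is over the two diagonals of $X$. The Hamiltonian describes the toric code with random stabilizer couplings, perturbed by the part of a magnetic field that conserves the number of defects. Both species of defects move, and their mutual braiding phases are retained.

Properties (a)--(c) hold with $r=1$. For a square $\Lambda$, the algebra $\cA(\Lambda)$ is spanned by Pauli strings in $\Lambda$, multiplied by projections onto occupation patterns in $\Lambda$. Two strings that cause the same change of pattern differ, up to a sign, by closed loops, hence by a product of stabilizers $S_u$ with $u\in\Lambda$. These act as scalars on each pattern. So $\dim\cA(\Lambda)\le(1+\abs\Lambda)^{2N}$, and \eqref{main2} holds at large disorder for every $N$. This removes the neglect of braiding phases in the many-defect result of \cite{SPIR}, for the code on the plane.

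The case $\beta=1$ also has consequences without anyons. Take $d=1$ and $N$ spin-$\frac12$ fermions with nearest neighbor hopping. Place a quantum spin $\mathbf S_u$ of magnitude $\frac12$ at every site, coupled to the fermion spin density by $J\,\mathbf s_u\cdot\mathbf S_u$. The local terms are even in the fermion operators and vanish on empty sets of sites. Thus (a) and (b) hold, (c) holds after rescaling, and $\dim\cA(\Lambda)\le64^{\abs\Lambda}$. By Theorem~\ref{main}(i), at large disorder the $N$ fermions in this Kondo chain are dynamically localized, uniformly in the initial state of the infinitely many spins.

\end{document}
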